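\documentclass[12pt,leqno,fleqn]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\ind{\mathbf 1}
\def\M{\mathsf M}
\def\Ms{\mathsf M_{\mathsf S}}
\def\Mw{\mathsf M_{\mathsf S}^w}
\def\Cs{\mathsf C_{\mathsf S,w}}
\def\Cw{\mathsf C_{\mathsf S}^w}
\def\A{\mathcal A}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}
\raggedbottom
\title[Optimal weighted Solyanik exponents]{Optimal exponents in weighted Solyanik estimates for the strong maximal function}
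\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w$ be a strong Muckenhoupt weight on $\R^n$, $n\ge2$, whose one-dimensional Fujii--Wilson constants in the coordinate directions are at most $\beta_1\ge\dots\ge\beta_n$. Let $\Cs(\alpha)$ be the weighted sharp Tauberian constant of the strong maximal operator. We show that, as $\alpha\to1^-$,
\[
\Cs(\alpha)-1\lesssim(1-\alpha)^{1/\kappa}\Big(\log\frac1{1-\alpha}\Big)^{r-1},\qquad \kappa=\max_{1\le j\le n}j\beta_j,
\]
where $r$ is the number of indices attaining the maximum. For the strong maximal operator defined with respect to $w$ we prove the same estimate with $\kappa=1+\max_j(j-1)\beta_j$. Both exponents are best possible for every choice of $\beta_1,\dots,\beta_n$. In terms of $[w]_{A_\infty^*}$ alone, the optimal exponents are $1/(n[w]_{A_\infty^*})$ and $1/(1+(n-1)[w]_{A_\infty^*})$, and no logarithm appears. These results sharpen two theorems of Hagelstein and Parissis.
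\end{abstract}
\maketitle

\section{Introduction}\label{s.intro}
This paper concerns the rate at which the level sets of the maximal function of $\ind_E$ shrink to $E$ when their size is measured by a weight. The operator under study is the \emph{strong maximal operator}
\[
\Ms f(x)\coloneqq\sup_{R\ni x}\frac1{|R|}\int_R|f|,\qquad x\in\R^n,
\]
where $R$ runs over open rectangles with sides parallel to the axes. We assume throughout that $n\ge2$. For a weight $w$ and $\alpha\in(0,1)$, the \emph{weighted sharp Tauberian constant} is
\[
\Cs(\alpha)\coloneqq\sup_{0<w(E)<\infty}\frac{w(\{\Ms\ind_E>\alpha\})}{w(E)}.
\]

For $w\equiv1$, Solyanik \cite{Sol} proved that $\Cs(1-\delta)-1\eqsim_n\delta^{1/n}$ as $\delta\to0^+$. Hagelstein and Parissis named such bounds \emph{Solyanik estimates}. They extended them to other bases \cite{HP1} and to weights \cite{HP2,HP}, and used them to prove H\"older continuity of Tauberian constants \cite{HP3,HP4}. The sharp unweighted estimate for Euclidean balls was found recently by Mukherjee \cite{Muk}. There has also been recent progress on the separate question of the $L^p(w)$-norm of $\Ms$; see \cite{Ler,OR}. Our aim is to find the exact exponents in the weighted Solyanik estimates for rectangles.

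\subsection*{Weighted multiparameter Solyanik estimates}
Let $\M$ be the non-centered Hardy--Littlewood maximal operator on $\R$. For a weight $w$ on $\R^n$, let $w_{\bar x^j}$ denote the function of $x_j$ obtained by freezing the remaining variables $\bar x^j\in\R^{n-1}$.

\begin{definition}
The Fujii--Wilson constant of a weight $v$ on $\R$, and the \emph{directional constants} of a weight $w$ on $\R^n$, are
\[
[v]_{A_\infty}\coloneqq\sup_I\frac1{v(I)}\int_I\M(v\ind_I),\qquad [w]_j\coloneqq\esssup_{\bar x^j}\,[w_{\bar x^j}]_{A_\infty}.
\]
We write $w\in A_\infty^*$ if $[w]_{A_\infty^*}\coloneqq\max_j[w]_j$ is finite.
\end{definition}

The main theorem of Hagelstein and Parissis in \cite{HP} states that
\begin{equation}\label{e.HP}
\Cs(1-\delta)-1\lesssim_n\delta^{1/(cn[w]_{A_\infty^*})},\qquad 0<\delta<e^{-cn[w]_{A_\infty^*}},
\end{equation}
for a numerical constant $c$. Their proof iterates a one-dimensional estimate and gives the exponent $1/(4n[w]_{A_\infty^*})$. Parissis and Rela \cite{PR} later found the sharp one-dimensional reverse H\"older inequality for the Fujii--Wilson constant, together with weak-type endpoint versions. Inserting these into the iteration of \cite{HP}, with a separate threshold for each direction, leads to the exponent
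\begin{equation}\label{e.bench}
\frac1{[w]_1+\dots+[w]_n}.
\end{equation}
We have not seen \eqref{e.bench} in print, but we regard it as what the existing methods give. We will show that the sum in \eqref{e.bench} can be replaced by the weak $\ell^1$ quasinorm of the vector $([w]_j)_j$, and by nothing smaller.

It is convenient to work with a more general class of weights.

\begin{definition}
Let $\beta_1\ge\dots\ge\beta_n\ge1$ and $B\ge1$. We write $w\in\A(\beta,B)$ if, for every $j$ and almost every $\bar x^j$, the weight $v=w_{\bar x^j}$ satisfies
\begin{equation}\label{e.class}
\frac{v(F)}{v(I)}\le B\Big(\frac{|F|}{|I|}\Big)^{1/\beta_j}
\end{equation}
for all intervals $I$ and all measurable $F\subseteq I$.
\end{definition}

The ordering of the $\beta_j$ can always be arranged by permuting the coordinates. If $[w]_j\le\beta_j$ for all $j$, then $w\in\A(\beta,4)$; see Lemma~\ref{l.FW}.

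We use an index $s\in\{0,1\}$ to distinguish our two problems, and we set
\[
\kappa_{s,j}\coloneqq s+(j-s)\beta_j,\qquad \kappa_s\coloneqq\max_{1\le j\le n}\kappa_{s,j}.
\]
Fix an index $j_s$ attaining the maximum and, with the convention $1/0=\infty$, put
\[
\Lambda_s(\delta)\coloneqq\prod_{j\ne j_s}\min\Big\{1+\frac1{\kappa_s}\log\frac1\delta,\ \frac{\kappa_s}{\kappa_s-\kappa_{s,j}}\Big\}.
\]
Thus $\Lambda_s$ is bounded if the maximum is attained only once, and each further maximizing index contributes one logarithm.

\begin{theorem}\label{t.main}
Let $w\in\A(\beta,B)$ and $\kappa_0=\max_jj\beta_j$. There is a constant $C$, depending only on $n$ and $B$, such that
\[
\Cs(1-\delta)-1\le C\,\delta^{1/\kappa_0}\Lambda_0(\delta)\qquad\text{for}\quad0<\delta<e^{-C\kappa_0}.
\]
In particular, this holds with a dimensional constant $C$ whenever $[w]_j\le\beta_j$ for all $j$.
\end{theorem}

We have $\kappa_0<\beta_1+\dots+\beta_n$ unless all the $\beta_j$ are equal. For example, if $[w]_j=n/j$, then the exponent of \cite{HP} is $1/(4n^2)$ and \eqref{e.bench} is about $1/(n\log n)$, while $1/\kappa_0$ equals the unweighted exponent $1/n$. Note also that $\delta^{1/\kappa_0}\gtrsim1$ for $\delta\ge e^{-C\kappa_0}$, so the estimate of Theorem~\ref{t.main} extends to the whole range of $\delta$ in \eqref{e.HP}.

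\subsection*{Multiparameter Solyanik estimates with respect to weights}
We now let the weight enter the averages as well, and define
\[
\Mw f(x)\coloneqq\sup_{R\ni x}\frac1{w(R)}\int_R|f|w,\qquad
\Cw(\alpha)\coloneqq\sup_{0<w(E)<\infty}\frac{w(\{\Mw\ind_E>\alpha\})}{w(E)}.
\]
The second main theorem of \cite{HP} asserts that $\Cw(1-\delta)-1\lesssim_{w,n}\delta^{c_{w,n}}$ for some $c_{w,n}>0$. The proof there gives $c_{w,n}=1/(cnp[w]_{A_\infty^*})$ for $w$ in the strong Muckenhoupt class $A_p^*$. With the embedding of $A_\infty^*$ into $A_p^*$ from the same paper, this is exponentially small in $[w]_{A_\infty^*}$. The true exponent is much larger.

\begin{theorem}\label{t.wrt}
Let $w\in\A(\beta,B)$ and $\kappa_1=1+\max_j(j-1)\beta_j$. There is a constant $C$, depending only on $n$, $B$ and $\beta_1/\beta_2$, such that
\[
\Cw(1-\delta)-1\le C\,\delta^{1/\kappa_1}\Lambda_1(\delta)\qquad\text{for}\quad0<\delta<e^{-C\kappa_1}.
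\]
\end{theorem}

If all the $\beta_j$ are equal, then $j_s=n$ and $\Lambda_s\le n^{n-1}$. We therefore have the following.

\begin{corollary}\label{c.iso}
Let $[w]_{A_\infty^*}\le K$. For $0<\delta<e^{-C_nK}$,
\[
\Cs(1-\delta)-1\lesssim_n\delta^{\frac1{nK}},\qquad \Cw(1-\delta)-1\lesssim_n\delta^{\frac1{1+(n-1)K}}.
\]
\end{corollary}

\subsection*{Optimality of the exponents}
The sharpness statement accompanying \eqref{e.HP} in \cite{HP} determines the exponent up to a factor of order $n$. The next theorem shows that the exponents above are exact for all values of the parameters. This includes the first exponent of Corollary~\ref{c.iso}, which is the one case where our upper bound agrees with \eqref{e.bench}. Write
\[
\Delta_{0,w}(\delta)\coloneqq\Cs(1-\delta)-1,\qquad \Delta_{1,w}(\delta)\coloneqq\Cw(1-\delta)-1.
\]

\begin{theorem}\label{t.sharp}
Let $\beta_1\ge\dots\ge\beta_n\ge1$ and $s\in\{0,1\}$.
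\begin{itemize}
\item[(i)] There is $w\in\A(\beta,2)$ such that $\Delta_{s,w}(\delta)\gtrsim_n\delta^{1/\kappa_s}$ for all small $\delta$.
\item[(ii)] There is a weight $w$ with $[w]_j\le\beta_j$ for all $j$ such that
\[
\limsup_{\delta\to0^+}\delta^{-\theta}\Delta_{s,w}(\delta)=\infty\qquad\text{for every }\theta>1/\kappa_s.
\]
\item[(iii)] For $n=2$ and $\beta=(2,1)$ there are $B\ge1$ and $w\in\A(\beta,B)$ such that $\Delta_{0,w}(\delta)\gtrsim(\delta\log(1/\delta))^{1/2}$ for all small $\delta$.
\end{itemize}
\end{theorem}

By (iii), the factor $\Lambda_0$ cannot be omitted from Theorem~\ref{t.main}. We do not determine the best power of the logarithm when several indices attain the maximum.

The upper bounds are proved as follows. The Loomis--Whitney inequality converts the small density of a set in a rectangle into a bound for the product of its $n$ densities along segments. We then enlarge the set one direction at a time, until it fills the rectangles. The weight gained in direction $j$ is tested against $j$ of the linear densities, and this produces the quantity $j\beta_j$. Both theorems are proved in this way in \S\ref{s.main}. The examples are in \S\ref{s.sharp}, and two applications are in \S\ref{s.apps}.

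\section*{Notation}
A weight is a locally integrable function that is positive almost everywhere. We write $w(E)=\int_Ew$ and $\av wE=w(E)/|E|$. On $\Z^n$ the same symbols refer to counting measure. The notation $X\lesssim Y$ means $X\le CY$, with subscripts recording what $C$ depends on, and $X\eqsim Y$ means $X\lesssim Y\lesssim X$. The value of $C$ may change from line to line.

\section{Preliminaries; directional constants and a discrete model}\label{s.prelim}
We first relate the directional constants to the classes $\A(\beta,B)$. The following lemma is a form of the endpoint reverse H\"older inequality of Parissis and Rela \cite{PR}, and the level set argument is theirs. We include a proof because we need a constant independent of $K$.

\begin{lemma}\label{l.FW}
If $[v]_{A_\infty}\le K$, then $v(F)/v(I)\le4(|F|/|I|)^{1/K}$ for all intervals $I$ and all measurable $F\subseteq I$.
\end{lemma}

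\begin{proof}
We may assume that $K>1$, since the case $K=1$ follows by a limit. Let $I$ be open with $\av vI=1$. Put $h=\M(v\ind_I)$ and $\Omega_\lambda=\{x\in I:h(x)>\lambda\}$ for $\lambda\ge1$.

Let $J$ be a component of $\Omega_\lambda$. Every open subinterval of $I$ that meets $J$ and has average greater than $\lambda$ is contained in $J$. Hence $h=\M(v\ind_J)$ on $J$. Also $\av vJ\le\lambda$, for otherwise $J\ne I$ and $J$ could be enlarged within $\Omega_\lambda$. Summing over the components gives
\[
\int_{\Omega_\lambda}h\le Kv(\Omega_\lambda)\le K\lambda|\Omega_\lambda|.
\]
The function $\psi(\lambda)=\int_{\Omega_\lambda}(h-\lambda)=\int_\lambda^\infty|\Omega_\tau|\,d\tau$ therefore satisfies $\psi(1)\le(K-1)|I|$ and $\psi\le-(K-1)\lambda\psi'$ almost everywhere. It follows that $\psi(\lambda)\le(K-1)\lambda^{-1/(K-1)}|I|$. On the other hand,
\[
\psi(\lambda)\ge\int_\lambda^{e^{K-1}\lambda}v(\Omega_\tau)\frac{d\tau}\tau\ge(K-1)\,v(\Omega_{e^{K-1}\lambda}).
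\]
Thus $v(\Omega_\lambda)\le e\lambda^{-1/(K-1)}|I|$ for $\lambda\ge e^{K-1}$, and this bound is trivial for smaller $\lambda$. Finally, $v(F)\le\lambda|F|+v(\Omega_\lambda)$, and the choice $\lambda=(|F|/|I|)^{-(K-1)/K}$ proves the claim with the constant $1+e$.
\end{proof}

We will prove the upper bounds on a lattice, where all the sets involved are finite. A \emph{rectangle} in $\Z^n$ is a product of finite nonempty sets of consecutive integers. It is a \emph{$j$-segment} if all its factors, except possibly the $j$-th, are single points. Note that sections of rectangles are again rectangles. For $x\in R$, we denote by $I_j(x,R)$ the longest $j$-segment in $R$ containing $x$. For $w:\Z^n\to(0,\infty)$ we write $w\in\A(\beta,B)$ if \eqref{e.class} holds, with $v=w$, for every $j$, every $j$-segment $I$ and every $F\subseteq I$.

Both on $\Z^n$ and on $\R^n$ we put $\nu_0(F)=|F|$ and $\nu_1(F)=w(F)$.

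\begin{proposition}\label{p.disc}
Let $w\in\A(\beta,B)$ on $\Z^n$, $s\in\{0,1\}$ and $0<\delta<1$. Let $\mathcal R$ be a finite family of rectangles with union $U$, and let $H\subseteq U$ satisfy
\[
\nu_s(H\cap R)\le\delta\,\nu_s(R)\qquad\text{for all }R\in\mathcal R.
\]
Then $w(H)\le C\delta^{1/\kappa_s}\Lambda_s(\delta)\,w(U)$. The constant depends only on $n$ and $B$ if $s=0$, and only on $n$, $B$ and $\beta_1/\beta_2$ if $s=1$.
\end{proposition}

The proposition is proved in \S\ref{s.main}, and Theorems~\ref{t.main} and~\ref{t.wrt} are deduced from it at the end of that section. Until then, $w\in\A(\beta,B)$ is a weight on $\Z^n$.

\section{One-dimensional results}\label{s.oned}
Every finite family of $j$-segments has a subfamily with the same union in which each point is covered at most twice; any minimal subfamily with the same union will do. Summing over such a subfamily and using \eqref{e.class} gives the following lemma, which is the covering step of \cite{HP}.

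\begin{lemma}\label{l.thin}
Let $V$ be a finite union of $j$-segments $I$, each of which satisfies $|F\cap I|\le t|I|$. Then
\[
|F\cap V|\le2t|V|\qquad\text{and}\qquad w(F\cap V)\le2Bt^{1/\beta_j}w(V).
\]
\end{lemma}

The next lemma controls the set where $w$ is much larger than one of its averages. The proof uses a local version of the minimal operator of Cruz-Uribe and Neugebauer \cite{CN}.

\begin{lemma}\label{l.high}
Let $\emptyset\ne G\subseteq V$ be finite sets and let $\mu>0$. Suppose that every $x\in G$ lies in a $j$-segment $I\subseteq V$ with $w(x)\ge\mu\av wI$. Then
\[
\mu\le(4B)^{\beta_j}\Big(\frac{w(V)}{w(G)}\Big)^{\beta_j-1}.
\]
\end{lemma}

\begin{proof}
Partition $V$ into maximal $j$-segments $J$. For $x\in J$, let $\mathsf m(x)$ be the least value of $\av wI$ over the segments $I$ with $x\in I\subseteq J$. Then $G$ is the union of the sets
\[
G_{J,k}=\{x\in G\cap J:\ 2^{-k-1}\av wJ<\mathsf m(x)\le2^{-k}\av wJ\},\qquad k\ge0.
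\]
Cover $G_{J,k}$, with overlap at most two, by segments $I\subseteq J$ satisfying $\av wI\le2^{-k}\av wJ$. Their weights add up to at most $2^{1-k}w(J)$, and the total over all $J$ and $k$ is at most $4w(V)$. Hence for some $J$, $k$ and $I$, the set $F=G_{J,k}\cap I$ satisfies
\[
\varepsilon\coloneqq\frac{w(F)}{w(I)}\ge\frac{w(G)}{4w(V)}.
\]
On $F$ we have $w\ge\mu\mathsf m\ge\frac\mu2\av wI$, so $|F|/|I|\le2\varepsilon/\mu$. By \eqref{e.class}, $\varepsilon^{\beta_j}\le2B^{\beta_j}\varepsilon/\mu$. Thus $\mu\le2B^{\beta_j}\varepsilon^{1-\beta_j}$, and the lemma follows.
\end{proof}

\section{Solyanik estimates for the strong maximal operators}\label{s.main}

\subsection{Rough estimates for unions of rectangles}
In this subsection $\mathcal R$ is an arbitrary finite family of rectangles, $U$ is its union, and $C$ depends only on $n$ and $B$. We begin with a version of the iteration in \cite{HP}.

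\begin{lemma}\label{l.rough}
Let $0<\delta<1$ and $F\subseteq U$. If $|F\cap R|\le\delta|R|$ for all $R\in\mathcal R$, then $w(F)\le2nB\delta^{1/(n\beta_1)}w(U)$.
\end{lemma}

\begin{proof}
Let $t=\delta^{1/n}$ and $F_0=F$. Obtain $F_j$ from $F_{j-1}$ by deleting the union of all $j$-segments $I\subseteq U$ with $|F_{j-1}\cap I|\le t|I|$. By Lemma~\ref{l.thin}, each step removes weight at most $2Bt^{1/\beta_1}w(U)$.

If $R\in\mathcal R$ and $x\in F_j\cap R$, then $F_{j-1}$ has density greater than $t$ in $I_j(x,R)$. By induction on $j$, the set $F$ has density greater than $t^j$ in the section of $R$ through $x$ spanned by the first $j$ directions. For $j=n$ this contradicts the hypothesis. Hence $F_n=\emptyset$.
\end{proof}

We need two consequences of this. The first is a Fujii--Wilson inequality for unions of rectangles, which we prove by a selection of C\'ordoba--Fefferman type \cite{CF}.

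\begin{lemma}\label{l.aux}
Let $\Gamma(x)=\max\{\av wR:x\in R\in\mathcal R\}$ for $x\in U$.
\begin{itemize}
\item[(i)] We have $\sum_{x\in U}\Gamma(x)\le e^{C\beta_1}w(U)$.
\item[(ii)] There is $\eta\ge e^{-C\beta_1}$, depending only on $n$, $B$ and $\beta_1$, with the following property. If $F\subseteq U$ and $w(F\cap R)\le\eta w(R)$ for all $R\in\mathcal R$, then $w(F)\le\frac12w(U)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\tau=(8nB)^{-n\beta_1}$, so that the factor in Lemma~\ref{l.rough} equals $1/4$ when $\delta=\tau$.

For (i), list the rectangles in order of decreasing $\av wR$. Select a rectangle if at least half of its weight lies outside those selected before it. The weights of the selected rectangles add up to at most $2w(U)$. Let $S_\lambda$ be the union of the selected rectangles with $\av wR>\lambda$.

Every $R\in\mathcal R$ with $\av wR>\lambda$ satisfies $w(R\cap S_\lambda)\ge\frac12w(R)$. Lemma~\ref{l.rough} for the family $\{R\}$ then shows that $|R\cap S_\lambda|>\tau|R|$. Since the discrete strong maximal operator is bounded on $\ell^2(\Z^n)$, we get $|\{\Gamma>\lambda\}|\le C_n\tau^{-2}|S_\lambda|$. Integration in $\lambda$ gives
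\[
\sum_{x\in U}\Gamma(x)\le C_n\tau^{-2}\sum_{R\text{ selected}}w(R)\le Aw(U),\qquad A\coloneqq2C_n\tau^{-2}.
\]

For (ii), take $\eta=\tau/(4A)$ and let $F'=\{x\in F:w(x)>\Gamma(x)/(4A)\}$. By the last display, $w(F\setminus F')\le\frac14w(U)$. For $R\in\mathcal R$ we have $|F'\cap R|\le4Aw(F\cap R)/\av wR\le\tau|R|$. So $w(F')\le\frac14w(U)$ by Lemma~\ref{l.rough}.
\end{proof}

\subsection{Enlarging a set one direction at a time}
Let $H\subset\Z^n$ be finite. Put $H_k=\{x\in H:2^k\le w(x)<2^{k+1}\}$ for $k\in\Z$, and define $k(x)$ by $x\in H_{k(x)}$. For $x\in H\cap R$, consider the linear densities
\[
\rho_j(x,R)\coloneqq\frac{|H_{k(x)}\cap I_j(x,R)|}{|I_j(x,R)|}.
\]
Suppose that a rectangle $R_x\ni x$ has been assigned to a point $x\in H$. Its sections
\[
Q_j(x)\coloneqq\{y\in R_x:\ y_i=x_i\text{ for all }i<j\},\qquad1\le j\le n+1,
\]
decrease from $Q_1(x)=R_x$ to $Q_{n+1}(x)=\{x\}$. For $1\le j\le n$ we set
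\begin{equation}\label{e.du}
d_j(x)\coloneqq\log\frac1{\rho_j(x,R_x)},\qquad u_j(x)\coloneqq\log\frac{\av w{Q_{j+1}(x)}}{\av w{Q_j(x)}}.
\end{equation}
The following lemma is the main step of the proof.

\begin{lemma}\label{l.key}
Let $\emptyset\ne P\subseteq H$, and let a rectangle $R_x\ni x$ be assigned to each $x\in P$. Suppose that there are real numbers $d_j,u_j$ and $h>0$ such that
\[
d_j(x)\ge d_j\quad\text{and}\quad u_j\le u_j(x)\le u_j+h\qquad(x\in P,\ 1\le j\le n).
\]
Put $U_j=\bigcup_{x\in P}Q_j(x)$ and $g_j=\log\big(w(U_j)/w(U_{j+1})\big)\ge0$. Then, with $C=C(n,B)$,
\begin{align}
u_j&\le(\beta_j-1)g_j+C\beta_1,&&1\le j\le n,\label{e.keya}\\
d_i&\le\sum_{l=j}^n(g_l+u_l)+nh+C\beta_1,&&1\le j\le i\le n.\label{e.keyb}
\end{align}
\end{lemma}

\begin{proof}
To prove \eqref{e.keya}, let $\mu=\eta e^{u_j}$, with $\eta$ as in Lemma~\ref{l.aux}. Let $G$ be the set of $y\in U_{j+1}$ that lie in some $j$-segment $I\subseteq U_j$ with $w(y)\ge\mu\av wI$. For $x\in P$, the section $Q_j(x)$ is the disjoint union of the segments $I_j(y,R_x)$ with $y\in Q_{j+1}(x)$. Therefore
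\[
\begin{split}
w(Q_{j+1}(x)\setminus G)&\le\mu\sum_{y\in Q_{j+1}(x)}\av w{I_j(y,R_x)}\\
&=\mu\,|Q_{j+1}(x)|\,\av w{Q_j(x)}\le\eta\,w(Q_{j+1}(x)).
\end{split}
\]
Lemma~\ref{l.aux}(ii) for the family $\{Q_{j+1}(x)\}_{x\in P}$ gives $w(G)\ge\frac12w(U_{j+1})$. Lemma~\ref{l.high} with $V=U_j$ now yields $\eta e^{u_j}\le(4B)^{\beta_j}(2e^{g_j})^{\beta_j-1}$, and \eqref{e.keya} follows.

To prove \eqref{e.keyb}, let $\Gamma$ be the function of Lemma~\ref{l.aux} for the family $\{Q_j(x)\}_{x\in P}$, and let $\lambda=\exp(\sum_{l\ge j}u_l+nh)$. For $x\in P\cap H_k$, telescoping in \eqref{e.du} gives $2^k\le w(x)\le\lambda\av w{Q_j(x)}$. Since $i\ge j$, we conclude that
\[
I_i(x,R_x)\subseteq Q_j(x)\subseteq\{\lambda\Gamma\ge2^k\}.
\]
These segments cover $P\cap H_k$, and $H_k$ has density at most $e^{-d_i}$ in each of them. By Lemma~\ref{l.thin}, $|P\cap H_k|\le2e^{-d_i}|\{\lambda\Gamma\ge2^k\}|$. Summing in $k$ and using Lemma~\ref{l.aux}(i), we obtain
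\[
w(P)\le\sum_k2^{k+1}|P\cap H_k|\le8e^{-d_i}\lambda\sum_{y\in U_j}\Gamma(y)\le e^{C\beta_1}e^{-d_i}\lambda\,w(U_j).
\]
As $U_{n+1}=P$, we have $w(U_j)/w(P)=\exp\sum_{l\ge j}g_l$. This gives \eqref{e.keyb}.
\end{proof}

\subsection{Proofs of the main estimates}
We use the functional form of the Loomis--Whitney inequality \cite{LW,Fin}: if $\phi_1,\dots,\phi_n\ge0$ are functions on a rectangle $R$, and $\phi_j$ does not depend on the $j$-th variable, then
\begin{equation}\label{e.LW}
\Big\langle\prod_{j=1}^n\phi_j^{1/(n-1)}\Big\rangle_R\le\prod_{j=1}^n\av{\phi_j}R^{1/(n-1)}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p.disc}]
Write
\[
\kappa=\kappa_s,\qquad\theta_j=\kappa_{s,j}/\kappa\in(0,1],\qquad T=\kappa^{-1}\log(1/\delta),\qquad L=2e^\kappa.
\]
Constants now have the dependence stated in the proposition. Since $\kappa_0\ge\beta_1$ and $\kappa_1\ge1+\beta_2$, in both cases we have $\beta_1\le C\kappa$. Note also that $\kappa\ge2$.

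Call $x\in H$ \emph{good} if there is $R_x\in\mathcal R$ containing $x$ such that
\begin{equation}\label{e.good}
\prod_{j=1}^n\rho_j(x,R_x)\le L^{n-1}\frac{|H_{k(x)}\cap R_x|}{|R_x|}.
\end{equation}
Let $H'$ be the set of points of $H$ that are not good.

\smallskip\noindent\emph{Step 1: reduction to the good points.}
Fix $R\in\mathcal R$ and $k$ with $t\coloneqq|H_k\cap R|/|R|>0$. Let $\phi_j(x)$ be the density of $H_k$ in $I_j(x,R)$, so that $\av{\phi_j}R=t$. On $H'\cap H_k\cap R$ we have $\prod_j\phi_j^{1/(n-1)}>Lt^{1/(n-1)}$. By \eqref{e.LW} and Chebyshev's inequality,
\[
|H'\cap H_k\cap R|\le L^{-1}|H_k\cap R|.
\]
Since $w$ varies by at most a factor of two on $H_k$, summing in $k$ gives $\nu_s(H'\cap R)\le e^{-\kappa}\delta\,\nu_s(R)$. Thus $H'$ satisfies the hypothesis of the proposition with $T+1$ in place of $T$.

It is therefore enough to prove that
\begin{equation}\label{e.goal}
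w(H\setminus H')\le Ce^{-T}\Lambda_s(\delta)\,w(U).
\end{equation}
Indeed, we can then apply \eqref{e.goal} to $H,H',H'',\dots$ in turn. These sets are eventually empty, because $U$ is finite. The resulting bounds add up to the required one, because $\Lambda_s(e^{-l\kappa}\delta)\le(1+l)^{n-1}\Lambda_s(\delta)$.

\smallskip\noindent\emph{Step 2: classes of good points.}
For each good point fix a rectangle $R_x$ as in \eqref{e.good}, and define $d_j(x)$ and $u_j(x)$ by \eqref{e.du}. If $s=0$, the density on the right of \eqref{e.good} is at most $\delta$. If $s=1$, it is at most
\[
\frac{2w(H\cap R_x)}{w(x)|R_x|}\le2\delta\frac{\av w{R_x}}{w(x)}=2\delta\exp\Big(-\sum_ju_j(x)\Big).
\]
For $(d,u)\in(\kappa\Z)^n\times(\kappa\Z)^n$, let $P(d,u)$ be the class of good points with $d_j(x)\in[d_j,d_j+\kappa)$ and $u_j(x)\in[u_j,u_j+\kappa)$ for all $j$. Taking logarithms in \eqref{e.good}, we see that every nonempty class satisfies
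\begin{equation}\label{e.lower}
\sum_jd_j-s\sum_ju_j\ge\kappa(T-C).
\end{equation}
Apply Lemma~\ref{l.key} with $h=\kappa$ to such a class. We call the vector $\gamma=(\lfloor g_1\rfloor,\dots,\lfloor g_n\rfloor)\in\Z_{\ge0}^n$ the \emph{type} of the class. Since $U_1\subseteq U$,
\begin{equation}\label{e.mass}
w(P(d,u))\le e^{-(\gamma_1+\dots+\gamma_n)}w(U).
\end{equation}

\smallskip\noindent\emph{Step 3: counting the classes of a given type.}
Put $X=X(\gamma)=\sum_j\theta_j\gamma_j-T$. For a class of type $\gamma$, consider the quantities
\[
\pi_j=(\beta_j-1)g_j-u_j,\qquad\sigma_j=\sum_{l\ge j}(g_l+u_l)-d_j.
\]
By \eqref{e.keya}, and by \eqref{e.keyb} with $i=j$, all of them are at least $-C\kappa$. Since $j+(j-s)(\beta_j-1)=\kappa_{s,j}$, we have the identity
\[
\sum_j\sigma_j+\sum_j(j-s)\pi_j=\sum_j\kappa_{s,j}g_j-\Big(\sum_jd_j-s\sum_ju_j\Big).
\]
By \eqref{e.lower}, the right side is at most $\kappa(X+C)$. It follows that $X\ge-C$, and that
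\[
|\sigma_j|\le C\kappa(1+|X|)\quad\text{for all }j,\qquad|\pi_j|\le C\kappa(1+|X|)\quad\text{for }j>s.
\]
If $s=1$ we must still bound $\pi_1$. Inequality \eqref{e.keyb} with $j=1$ and $i=2$ gives $-u_1\le g_1+\sigma_2+C\kappa$. Hence $\pi_1\le\beta_1g_1+\sigma_2+C\kappa$, and so $|\pi_1|\le C\kappa(1+|X|)(1+\gamma_1)$.

Now $u_j=(\beta_j-1)\gamma_j-\pi_j+O(\kappa)$ and $d_j=\sum_{l\ge j}(\gamma_l+u_l)-\sigma_j+O(1)$, and both numbers belong to $\kappa\Z$. Choosing first $u$ and then $d$, we find that the number of classes of type $\gamma$ is at most
\[
C(1+|X|)^{2n}(1+\gamma_1)^s.
\]

\smallskip\noindent\emph{Step 4: summation.}
We have $\sum_j\gamma_j=T+X+\sum_j(1-\theta_j)\gamma_j$ and $\theta_{j_s}=1$. So \eqref{e.mass} and Step 3 give
\[
\frac{w(H\setminus H')}{w(U)}\le Ce^{-T}\sum_{\gamma:\,X\ge-C}e^{-X}(1+|X|)^{2n}(1+\gamma_1)^s\prod_{j\ne j_s}e^{-(1-\theta_j)\gamma_j}.
\]
Group the terms according to $q=\lfloor X\rfloor$. For fixed $q$, the coordinate $\gamma_{j_s}$ is determined by the others, and these satisfy $\theta_j\gamma_j\le T+q+1$.

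Let $j\ne j_s$. If $\theta_j\le1/2$, the sum over $\gamma_j$ is bounded by a numerical constant, even with an extra factor $1+\gamma_j$. This accounts for the factor $(1+\gamma_1)^s$, since $\theta_1=1/\kappa\le1/2$ when $s=1$. If $\theta_j>1/2$, the sum over $\gamma_j$ is geometric and has at most $C(1+T+|q|)$ terms. In either case the sum is at most
\[
C(1+|q|)\min\{1+T,(1-\theta_j)^{-1}\}.
\]
The product of these minima over $j\ne j_s$ is $\Lambda_s(\delta)$. Since $\sum_{q\ge-C}e^{-q}(1+|q|)^{3n}\le C$, we obtain \eqref{e.goal}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t.main} and~\ref{t.wrt}]
Let $w\in\A(\beta,B)$ on $\R^n$ and $0<w(E)<\infty$. Take $s=0$ for the first theorem and $s=1$ for the second. The level set in question is the union of the rectangles $R$ with dyadic rational vertices that satisfy $\nu_s(R\setminus E)<\delta\nu_s(R)$. It suffices to estimate the weight of a finite union $U$ of such rectangles.

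Ignoring null sets, choose a finite union $H\subseteq U$ of dyadic cubes whose symmetric difference with $U\setminus E$ is small for the measure $(1+w)\,dx$. If it is small enough, then $\nu_s(H\cap R)<\delta\nu_s(R)$ for each of our rectangles. For large $N$, the set $H$ and all these rectangles are unions of cubes $2^{-N}(z+[0,1)^n)$ with $z\in\Z^n$.

The discrete weight $z\mapsto w(2^{-N}(z+[0,1)^n))$ belongs to $\A(\beta,B)$, as one sees by clearing the denominator in \eqref{e.class} and integrating in $\bar x^j$. Proposition~\ref{p.disc} gives $w(H)\le\varepsilon w(U)$ with $\varepsilon=C\delta^{1/\kappa_s}\Lambda_s(\delta)$. In the limit, $w(U\setminus E)\le\varepsilon w(U)$.

With $T$ as above we have $\varepsilon\le Ce^{-T}(1+T)^{n-1}$, which is at most $1/2$ once $T$ exceeds a constant. For such $\delta$ we get $w(U)\le(1-\varepsilon)^{-1}w(E)\le(1+2\varepsilon)w(E)$, as required. The last assertion of Theorem~\ref{t.main} follows from Lemma~\ref{l.FW}.
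\end{proof}

\section{Sharpness of the Solyanik estimates}\label{s.sharp}
In this section we prove Theorem~\ref{t.sharp}. For parts (i) and (ii), put $m=j_s$ and $K=\beta_m$, so that $\kappa_s=s+(m-s)K$. It is enough to construct a weight on $\R^m$ with parameter $K$ in all $m$ directions. We then extend it to $\R^n$ as a function of the first $m$ variables. The extension is admissible, because $K\le\beta_j$ for $j\le m$ and it is constant in the other directions. Its Tauberian constants are at least those of the original weight, as the sets $E\times(0,1)^{n-m}$ show.

In each example we use the fact that almost every point of $E$ belongs to the level sets of $\Ms\ind_E$ and $\Mw\ind_E$.

\subsection{Power weights}
The first example combines a singular weight with the familiar configuration behind the unweighted exponent $1/n$, in which the corner of a cube crosses an oblique hyperplane.

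\begin{proof}[Proof of Theorem~\ref{t.sharp}(i)]
The weight $v(y)=|y|^{1/K-1}$ satisfies \eqref{e.class} with exponent $1/K$ and $B=2$. Indeed, if $0\in I$, then $v(F)\le2K|F|^{1/K}$ and $v(I)\ge K|I|^{1/K}$. If $I=(b,b+|I|)$ with $b\ge0$, and $|F|=t|I|$, then
\[
v(F)\le t\int_0^{|I|}v(b+ty)\,dy\le t^{1/K}v(I),
\]
because $b+ty\ge t(b+y)$. The remaining case is symmetric.

Write $\Sigma(x)=x_1+\dots+x_m$ and let $w=v\circ\Sigma$. For small $h>0$ set
\[
E=\{x\in(-1,1)^m:\Sigma(x)<0\},\qquad S=\{x\in(-\tfrac12,\tfrac12)^m:0<\Sigma(x)<h\}.
\]
Then $w(E)\lesssim_mK$ and $w(S)\gtrsim_mKh^{1/K}$. Each $x\in S$ is a vertex of the cube $R=\prod_i(x_i-\frac12,x_i)$. The set $R\setminus E$ lies in a cube of side $h$ and in the slab $\{0\le\Sigma<h\}$. Hence $|R\setminus E|\le h^m$ and $w(R\setminus E)\le Kh^{m-1+1/K}$, while $|R|\gtrsim_m1$ and $w(R)\gtrsim_m1$. Enlarging $R$ slightly so that it contains $x$, we obtain
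\[
\Delta_{0,w}(C_mh^m)\gtrsim_mh^{1/K},\qquad\Delta_{1,w}(C_mKh^{m-1+1/K})\gtrsim_mh^{1/K}.
\]
This proves the claim. For $s=1$ we use here that $m\ge2$, so that $K^{1/\kappa_1}\le2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.sharp}(iii)]
Let $w(x,y)=v(x)=\operatorname{dist}(x,\Z)^{-1/2}$. On an interval of length at most $1/4$, the weight $v$ is comparable to $|x-k|^{-1/2}$ for some integer $k$. On a longer interval $I$ we have $|\{x\in I:v>z\}|\lesssim z^{-2}|I|$, so $v(F)\lesssim|F|^{1/2}|I|^{1/2}$, while $v(I)\ge|I|$. Thus $w\in\A((2,1),B)$ for a numerical $B$.

For a large integer $N$ let
\[
H=\{(x,y):0<x<N,\ 2<y-x<\min(N,v(x))\},
\]
and let $E=\big((-N,N)\times(0,3N)\big)\setminus H$. For $z>2$, the part of $\{v>z\}$ in one period has length $2z^{-2}$ and weight $4/z$. Hence $w(H)=4N\log(N/2)$, while $w(E)\lesssim N^2$.

Given $(x_0,y_0)\in H$, consider $R=(x_0-N,x_0)\times(y_0,y_0+N)\subseteq E\cup H$. The points of $R$ with $y-x=z$ have $x$ in an interval of length less than $z$. Therefore
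\[
|H\cap R|\le\int_2^N2(z+1)z^{-2}\,dz\le3\log N.
\]
It follows that $\Delta_{0,w}(4N^{-2}\log N)\gtrsim N^{-1}\log N$. Since $\Delta_{0,w}$ is nondecreasing, this proves the claim.
\end{proof}

\subsection{Weights with prescribed Fujii--Wilson constants}
The power weights do not prove part (ii), since intervals containing the singularity make their Fujii--Wilson constants too large. We will instead build a weight that satisfies the $A_1$ condition
\begin{equation}\label{e.A1}
\av wI\le K\essinf_Iw
\end{equation}
on every interval $I$ of every line parallel to an axis. This gives $\M(w\ind_I)\le Kw$ almost everywhere on $I$, and hence $[w]_j\le K$.

If $K=1$, the weight $w\equiv1$ of part (i) will do. So let $K>1$ and $p=K/(K-1)$. By a \emph{partition} of an interval we mean a countable family of disjoint open subintervals of full measure. An \emph{end interval} of $J$ is a subinterval sharing an endpoint with $J$. Our building block uses the homogenization of Stolyarov and Zatitskiy \cite{SZ}, an idea that they credit to Nazarov.

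\begin{lemma}\label{l.block}
Let $0<a<1/p$. There are $K_0\in[1,K)$ and $D\ge1$ such that, for arbitrarily small $t>0$, some function $v$ on $(0,1)$, constant on the intervals of a partition, has the following properties:
\begin{itemize}
\item[(a)] $1\le v\le t^{-a}$ and $|\{v=t^{-a}\}|=t$;
\item[(b)] $\av vI\le K_0\essinf_Iv$ for all intervals $I\subseteq(0,1)$;
\item[(c)] $\av{v^p}I\le D$ for all end intervals $I$ of $(0,1)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\sigma\in(0,1)$ and $q\in\{1,p\}$ put $r=(1-\sigma)^{-a}$ and $\mu_q=\sigma/(1-(1-\sigma)^{1-aq})\ge1$. As $\sigma\to0$ we have $\mu_1\to1/(1-a)<K$. Fix $\sigma$ so small that $K_0\coloneqq r(1+\sigma)\mu_1<K$, and let $D=(1+\sigma)\mu_p$.

Take a partition of $(0,1)$ into intervals $J$ with $|J|\le\sigma\operatorname{dist}(J,\{0,1\})$. In each $J$ choose a subinterval $J'$ of length $(1-\sigma)|J|$. Let $v_0=1$. Let $v_{k+1}$ be the affine copy of $rv_k$ on each $J'$, and $1$ elsewhere. Then $v_k$ satisfies (a) with $t=(1-\sigma)^k$.

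Since $\int v_{k+1}^q=\sigma+(1-\sigma)^{1-aq}\int v_k^q$, we have $\int v_k^q\le\mu_q$ for all $k$. The intervals $J$ that meet an end interval $I$ have total length at most $(1+\sigma)|I|$. Hence $\av{v_k^q}I\le(1+\sigma)\mu_q$ for end intervals, which gives (c).

We prove (b) for $v_{k+1}$ by induction. If $I$ lies in some $J'$, we use (b) for $v_k$. Otherwise each nonempty $I\cap J'$ is an end interval of $J'$. Then $\av{v_{k+1}}I\le r(1+\sigma)\mu_1=K_0$, while $v_{k+1}\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.sharp}(ii)]
\emph{Step 1: copies of $v$ at many scales.}
Take $a,K_0,D,t,v$ as in Lemma~\ref{l.block}, with $t$ so small that $N\coloneqq\lfloor t^{-ap}/(4D)\rfloor\ge1$. Let $\mathcal P_0=\{(0,1)\}$. Obtain $\mathcal P_i$ by replacing each interval of $\mathcal P_{i-1}$ with an affine copy of the partition of $v$.

We define functions $f_i$ and $z_i=t^{ap}f_i^p\le1$ on $\R$, for $1\le i\le N$, by recursion. Call $J\in\mathcal P_{i-1}$ \emph{active} if $z_1+\dots+z_{i-1}\le1/2$ on $J$. Let $f_i$ be the affine copy of $v$ on each active $J\in\mathcal P_{i-1}$, and $1$ on the rest of $\R$. Then $f_i$ is constant on each interval of $\mathcal P_i$, and
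\begin{equation}\label{e.z}
\sum_{i=1}^Nz_i\le\tfrac32+Nt^{ap}\le2,\qquad\int_0^1z_i\le Dt^{ap}\le\frac1{4N}.
\end{equation}
By Chebyshev's inequality, the active intervals of $\mathcal P_{i-1}$ have total length at least $1/2$. Put $A_i=\{z_i=1\}$. An active $J\in\mathcal P_{i-1}$ satisfies
\begin{equation}\label{e.active}
|A_i\cap J|=t|J|\qquad\text{and}\qquad A_l\cap J=\emptyset\quad\text{for }l<i.
\end{equation}
In particular, the sets $A_i$ are disjoint and $t/2\le|A_i|\le t$.

\smallskip\noindent\emph{Step 2: a configuration in the unit cube.}
By the pigeonhole principle there is a set $\mathcal I\subseteq\{1,\dots,N\}^m$ on which $i_1+\dots+i_m$ is constant and for which $N^{m-1}/m\le\#\mathcal I\le N^{m-1}$. For $\epsilon>0$ define
\[
H=\bigcup_{i\in\mathcal I}A_{i_1}\times\dots\times A_{i_m},\qquad\Phi(x)=\epsilon t^{-ap}\sum_{i\in\mathcal I}z_{i_1}(x_1)\cdots z_{i_m}(x_m).
\]
For $i\in\mathcal I$, each point of $A_{i_1}\times\dots\times A_{i_m}$ lies in a rectangle $R=J_1\times\dots\times J_m$ with active sides $J_k\in\mathcal P_{i_k-1}$. By \eqref{e.active}, $R$ can meet the product indexed by $i'\in\mathcal I$ only if $i'_k\ge i_k$ for all $k$. This forces $i'=i$. Thus
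\begin{equation}\label{e.dens}
\text{$H$ is covered by rectangles $R\subseteq(0,1)^m$ with $|H\cap R|=t^m|R|$.}
\end{equation}

By \eqref{e.z}, the restriction of $\Phi$ to any line parallel to an axis has the form
\begin{equation}\label{e.line}
\sum_{i=1}^Nc_if_i^p,\qquad c_i\ge0,\quad\sum_ic_i\le2^m\epsilon.
\end{equation}
Hence $\Phi\le2^m\epsilon t^{-ap}$ everywhere, and $\Phi\le2^m\epsilon$ outside $(0,1)^m$. We also have $\Phi\ge\epsilon t^{-ap}$ on $H$, and
\[
\int_{(0,1)^m}\Phi\le\epsilon t^{-ap}N^{m-1}(Dt^{ap})^m\le\epsilon D.
\]

\smallskip\noindent\emph{Step 3: the weight.}
Let $a_\ell\uparrow1/p$, $\ell\ge1$, and let $K_{0,\ell}$ and $D_\ell$ be the corresponding constants. Choose $\epsilon_\ell>0$ with
\begin{equation}\label{e.eps}
2^mD_\ell\epsilon_\ell\le2^{-\ell}\min\{1,K-K_{0,\ell}\}^p.
\end{equation}
Carry out Steps 1 and 2 with these parameters and with a number $t_\ell$ to be chosen below. Translate the result to $Q_\ell=(\ell,\ell+1)^m$, and call the translated objects $f_{\ell,i}$, $\mathcal P_{\ell,i}$, $H_\ell$ and $\Phi_\ell$. Define the locally bounded weight
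\[
w=\Big(1+\sum_{\ell\ge1}\Phi_\ell\Big)^{1/p}.
\]

We verify \eqref{e.A1}. Fix a line parallel to an axis and an open interval $I$ on it. By \eqref{e.line}, on this line $w^p=1+\sum_{\ell,i}c_{\ell,i}f_{\ell,i}^p$ with $\sum_ic_{\ell,i}\le2^m\epsilon_\ell$. The terms are of three kinds.
\begin{itemize}
\item[(1)] $I$ lies in an interval of $\mathcal P_{\ell,i}$. Then $f_{\ell,i}$ is constant on $I$.
\item[(2)] $I$ lies in an interval of $\mathcal P_{\ell,i-1}$ but in none of $\mathcal P_{\ell,i}$. Then $\av{f_{\ell,i}}I\le K_{0,\ell}\essinf_If_{\ell,i}$, by (b).
\item[(3)] $I$ lies in no interval of $\mathcal P_{\ell,i-1}$. Then $I$ meets those intervals in end intervals, and $\av{f_{\ell,i}^p}I\le D_\ell$ by (c).
\end{itemize}
There is at most one term of the second kind, because the partitions are nested and the intervals $(\ell,\ell+1)$ are disjoint. Write $w^p=\varphi^p+\psi^p$ on $I$, where $\psi^p$ is the sum of the terms of the third kind. Then $1\le\varphi\le w\le\varphi+\psi$.

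If there is no term of the second kind, then $\varphi$ is constant. Moreover $\av\psi I\le\av{\psi^p}I^{1/p}\le K-1$ by \eqref{e.eps}, and \eqref{e.A1} follows.

Otherwise $\varphi=(A+cf^p)^{1/p}$, where $A\ge1$ and $c\ge0$ are constants and $f=f_{\ell,i}$. As functions of $f$, the quantity $\varphi$ is nondecreasing and $\varphi/f$ is decreasing. Hence $\varphi/\essinf_I\varphi\le f/\essinf_If$, and so $\av\varphi I\le K_{0,\ell}\essinf_I\varphi$. Since $I\subseteq(\ell,\ell+1)$, every $f_{\ell',i'}$ with $\ell'\ne\ell$ equals $1$ on $I$. We move those terms from $\psi^p$ into the constant $A$, which does not affect the argument just given. Then $\av\psi I\le(2^m\epsilon_\ell D_\ell)^{1/p}\le K-K_{0,\ell}$, and \eqref{e.A1} follows again.

\smallskip\noindent\emph{Step 4: the lower bounds.}
By Step 2 and \eqref{e.eps}, on $Q_\ell$ we have $1\le w^p\le2+\Phi_\ell$. Thus $w(Q_\ell)\le3$, and $w\le3t_\ell^{-a_\ell}$ on $Q_\ell$. Furthermore,
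\[
w(H_\ell)\ge\epsilon_\ell^{1/p}t_\ell^{-a_\ell}\,\frac{N_\ell^{m-1}}m\Big(\frac{t_\ell}2\Big)^m\ge b_\ell\,t_\ell^{\,m-(m-1)a_\ell p-a_\ell},
\]
where $b_\ell>0$ does not depend on $t_\ell$. The last exponent tends to $1-1/p=1/K$. We choose $t_\ell\to0$ so fast that $b_\ell\ge t_\ell^{1/\ell}$. Then $w(H_\ell)\ge t_\ell^{1/K+o(1)}$.

The rectangles in \eqref{e.dens} satisfy $w(H_\ell\cap R)\le3t_\ell^{m-a_\ell}w(R)$. Testing with $E=Q_\ell\setminus H_\ell$, we conclude that
\[
\Delta_{0,w}(2t_\ell^m)\ge t_\ell^{1/K+o(1)},\qquad\Delta_{1,w}(4t_\ell^{m-a_\ell})\ge t_\ell^{1/K+o(1)}.
\]
Since $m-a_\ell\to m-1+1/K$, these bounds exclude all exponents larger than $1/(mK)$ and $1/(1+(m-1)K)$, respectively.
\end{proof}

\section{Some applications}\label{s.apps}

\subsection{H\"older continuity of weighted Tauberian constants}
Hagelstein and Parissis \cite{HP4} showed that $\Cs$ is locally H\"older continuous with exponent $1/(c_n[w]_{A_\infty^*})$. Their argument, combined with Theorem~\ref{t.main}, gives more.

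\begin{corollary}
Suppose that $[w]_j\le\beta_j$ for all $j$. Then $\Cs$ is locally H\"older continuous on $(0,1)$ with every exponent less than $1/\kappa_0$. If $\max_jj\beta_j$ is attained only once, the exponent $1/\kappa_0$ is also admissible. In particular, the exponent $1/(n[w]_{A_\infty^*})$ is always admissible.
\end{corollary}

\begin{proof}
For $w\in A_\infty^*$ the function $\Cs$ is finite and nonincreasing on $(0,1)$. As shown in \cite{HP4}, the embedding theorem for halo sets from \cite{HP3} implies that
\[
\Cs(\alpha)\le\Cs(\alpha')\,\Cs(1-\delta),\qquad\alpha'=\alpha(1+2^{-n-1}\delta),\quad0<\alpha<1-\delta.
\]
Hence $0\le\Cs(\alpha)-\Cs(\alpha')\le\Cs(\alpha')\Delta_{0,w}(\delta)$. On compact subsets of $(0,1)$ we have $\delta\eqsim\alpha'-\alpha$, and Theorem~\ref{t.main} completes the proof.
\end{proof}

\subsection{A covering lemma for rectangles}
The weighted covering lemma of \cite{HP} is stated in terms of $A_p$ constants over rectangles. Our estimate for $\Cw$ gives a version that involves only $[w]_{A_\infty^*}$, and in which the overlap bound does not depend on the weight.

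\begin{corollary}
Let $[w]_{A_\infty^*}\le K$ and $0<\delta<e^{-C_nK}$. Every finite family of rectangles $\{R_j\}$ has a subfamily $\{\tilde R_k\}$ such that
\begin{itemize}
\item[(i)] $w(\bigcup_jR_j)\le\big(1+C_n\delta^{1/(1+(n-1)K)}\big)\,w(\bigcup_k\tilde R_k)$;
\item[(ii)] $\sum_kw(\tilde R_k)\le\delta^{-1}w(\bigcup_k\tilde R_k)$.
\end{itemize}
\end{corollary}

\begin{proof}
As in \cite{CF,HP}, we go through the rectangles in order. We select $R$ if the part of $R$ outside the previously selected rectangles has weight at least $\delta w(R)$. These parts are disjoint, which gives (ii). With $E=\bigcup_k\tilde R_k$, every $R_j$ lies in $\{\Mw\ind_E>1-\delta\}$. So (i) follows from Corollary~\ref{c.iso}.
\end{proof}

\end{document}
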